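\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\K}{\Bbbk}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Aut}{\operatorname{Aut}}
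\newcommand{\core}{\operatorname{core}}
\newcommand{\coev}{\operatorname{coev}}

\begin{document}

\title[The smallest Hopf coradical in a Morita class]
{The smallest Hopf coradical in the Morita class of a finite-dimensional Hopf algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the generalized lifting method, combined with Morita equivalence, has a well-defined end point. Every finite-dimensional Hopf algebra over an algebraically closed field of characteristic zero is Morita equivalent to a coquasi-Hopf algebra whose Hopf coradical is cuspidal, that is, admits no further reduction of this kind. The Morita class of this Hopf coradical is unique and is preserved by degenerations. Cuspidal Hopf algebras have finite Brauer--Picard groups, but they need not be semisimple. In particular, we obtain Hopf algebras that are not Morita equivalent to any Hopf algebra with the dual Chevalley property.
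\end{abstract}

\maketitle

\section{Introduction}
Throughout, the base field $\K$ is algebraically closed of characteristic zero. This paper concerns the classification of finite-dimensional Hopf algebras over $\K$ whose coradical need not be a subalgebra. When it is one, the Hopf algebra is said to have the dual Chevalley property, and the lifting method of Andruskiewitsch and Schneider \cite{AS} applies.

For an arbitrary $H$, Andruskiewitsch and Cuadra \cite{AC} use the \emph{Hopf coradical} $H_{[0]}$, the subalgebra generated by the coradical. Its wedge powers filter $H$, and $\gr H\cong R\sharp H_{[0]}$ for a connected graded braided Hopf algebra $R$. This \emph{generalized lifting method} divides the classification into three parts.
\begin{itemize}
\item Question I. Find the Hopf algebras $L$ that are generated by their coradical.
\item Question II. For each $L$, find the connected graded Hopf algebras $R$ in ${}^L_L\mathcal{YD}$.
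\item Question III. For each $L$ and $R$, find the liftings of $R\sharp L$.
\end{itemize}

Little is known about Question I; see \cite[\S3.3]{A} and the recent criteria in \cite{XH}. For non-semisimple $L$, the work on Questions II and III has concentrated on basic Hopf algebras. Garc\'ia and Giraldi \cite{GG} and Xiong \cite{X} treated the non-pointed basic Hopf algebra $\mathcal K$ of dimension $8$, and Andruskiewitsch and Angiono \cite{AA} treated Question II for all basic $L$ with abelian character group.

The arguments of \cite{X,AA} rest on Morita equivalence. We write $H\sim H'$, and call $H$ and $H'$ \emph{Morita equivalent}, if their categories of Yetter--Drinfeld modules are braided equivalent. Duals, twists and cocycle deformations give examples. Although $\mathcal K$ is generated by its coradical, $\mathcal K^*$ is pointed, so the reduction of a Hopf algebra $H$ over $\mathcal K$ can be continued:
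\[
H\ \supseteq\ H_{[0]}=\mathcal K\ \sim\ \mathcal K^*\ \supseteq\ (\mathcal K^*)_{[0]}=\K[\mathbb Z_4].
\]
One can alternate the two steps in this way for any $H$, usually with many choices. Does the final result depend on the choices? Is it always semisimple? If it were, Question I would reduce to the semisimple case up to Morita equivalence. We answer both questions.

The natural setting is that of coquasi-Hopf algebras, because Morita equivalence may introduce an associator. We call $L$ \emph{cuspidal} if every coquasi-Hopf algebra Morita equivalent to $L$ is generated by its coradical. Semisimple Hopf algebras are cuspidal, and $\mathcal K$ is not.

\begin{mainthm}\label{thmA}
Let $H$ be a finite-dimensional Hopf or coquasi-Hopf algebra. There is a coquasi-Hopf algebra $H'\sim H$ whose Hopf coradical $H'_{[0]}$ is cuspidal. The Morita class of $H'_{[0]}$ depends only on the Morita class of $H$. Denoting it by $\core(H)$, we have $\core(H)=\core(H_{[0]})$.
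\end{mainthm}

We call $\core(H)$ the \emph{core} of $H$. Every maximal sequence of reductions ends in the core, and one reduction suffices to reach it. The theorem has content already for the classical lifting method.

\begin{cor}\label{corA}
\begin{enumerate}
\item Morita equivalent Hopf algebras with the dual Chevalley property have Morita equivalent coradicals.
\item $H$ is Morita equivalent to a coquasi-Hopf algebra with the dual Chevalley property if and only if $H_{[0]}$ is, if and only if $\core(H)$ is semisimple.
\item If $H_{[0]}$ is basic with character group $G$, abelian or not, then $\core(H)$ is the class of $\K G$, and $H$ is Morita equivalent to a pointed coquasi-Hopf algebra.
\end{enumerate}
\end{cor}

To prove Theorem \ref{thmA} we show that reductions correspond to simple commutative algebras in ${}^H_H\mathcal{YD}$ that are \emph{purely inseparable}, in the sense that the kernel of the multiplication is nilpotent. We rely on the exactness theorem of Coulembier, Stroi\'nski and Zorman \cite{CSZ} and on the theory of commutative exact algebras of Shimizu and Yadav \cite{SY1}. The closest earlier uniqueness statement is that of the completely anisotropic representative of a Witt class, proved in \cite{DMNO} for fusion categories and in \cite[Proposition 5.18]{OU} in general. That invariant uses all simple commutative algebras, and it is trivial for every ${}^H_H\mathcal{YD}$. The word cuspidal is borrowed from Harish-Chandra theory, where the cuspidal support plays the role of the core.

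We say that $H'$ is a \emph{degeneration} of $H$ if some Hopf algebra over $\K[[t]]$, free of finite rank, has special fibre $H'$ and generic fibre isomorphic to $H\otimes\K((t))$. The graded Hopf algebra of any Hopf filtration is an example.

\begin{mainthm}\label{thmB}
Let $H$ be a finite-dimensional Hopf algebra.
\begin{enumerate}
\item Every degeneration of $H$ has the same core as $H$. In particular, a cuspidal Hopf algebra is Morita equivalent to all its degenerations.
\item If $H$ is cuspidal, then its Brauer--Picard group $\Aut^{\mathrm{br}}({}^H_H\mathcal{YD})$ and its group of Hopf automorphisms are finite.
\end{enumerate}
\end{mainthm}

For semisimple $H$, part (2) is given by Ocneanu rigidity \cite{EGNO} and a theorem of Radford \cite{R}. Our proof takes limits of commutative algebras over a valued field. It is modelled on the reduction of affinoid algebras \cite{BGR} and on the fact that inertia groups give purely inseparable residue extensions.

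Despite these similarities, cuspidal Hopf algebras need not be semisimple. Let $q$ be a root of unity of odd prime order $\ell$. A finite subgroup $\Gamma\subset SL_2(\K)$ determines a well-known quotient $H_\Gamma$ of $\mathcal O_q(SL_2)$, of dimension $\ell^3|\Gamma|$; see \cite{AG}. Like $\mathcal K$, it is generated by a simple subcoalgebra of dimension $4$.

\begin{mainthm}\label{thmC}
The non-semisimple Hopf algebra $H_\Gamma$ is cuspidal if and only if $\Gamma$ is non-abelian. In that case no chain of Morita equivalences, passages to the Hopf coradical, degenerations, and inverses of these operations connects $H_\Gamma$ with a Hopf algebra having the dual Chevalley property.
\end{mainthm}

The smallest of these examples has dimension $216$. Ostrik and Utiralova \cite{OU} recently found a Witt class with no semisimple representative; Theorem \ref{thmC} is a counterpart for Morita classes of Hopf algebras. We do not classify the cuspidal Hopf algebras or solve Questions II and III over them. We also do not know whether the core of a Hopf algebra always contains an ordinary Hopf algebra.

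Section \ref{secPre} collects the facts on tensor categories that we use. In Section \ref{secCore} we introduce purely inseparable algebras and prove Theorem \ref{thmA}, for all finite tensor categories. Sections \ref{secDeg} and \ref{secEx} contain the proofs of Theorems \ref{thmB} and \ref{thmC}.

\section{Preliminaries}\label{secPre}
\subsection*{Conventions}
We follow \cite{EGNO}. Tensor categories are finite and have simple unit $\one$. Tensor functors are exact, hence faithful. Tensor subcategories are full and closed under subquotients, direct sums, tensor products and duals. The \emph{image} of a tensor functor $F$ consists of the subquotients of the objects $FX$, and $F$ is \emph{surjective} if the image is the whole target. For a tensor subcategory $\D$, we write $X\cap\D$ for the largest subobject of $X$ that lies in $\D$.

Frobenius--Perron dimensions are denoted by $|X|$ and $|\C|$, and the center by $Z(\C)$. The center is non-degenerate and $|Z(\C)|=|\C|^2$. A proper tensor subcategory has strictly smaller dimension, and surjective tensor functors preserve projective objects. The braiding of a braided category $\Z$ is $c$, and $\Z^\rev$ has the reverse braiding. We say that $X$ \emph{centralizes} $Y$ if $c_{Y,X}c_{X,Y}=\id$.

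\subsection{Morita equivalence and the Hopf coradical}
We write $\C\sim\C'$ if $Z(\C)\cong Z(\C')$ as braided categories; see \cite{SY2} for the comparison with the definition by module categories. Let $\C_{[0]}$ be the tensor subcategory generated by the simple objects. We call $\C$ \emph{cuspidal} if $\C'_{[0]}=\C'$ for all $\C'\sim\C$.

If $\C$ is the category of finite-dimensional comodules over a coquasi-Hopf algebra $H$, then $|\C|=\dim H$, and $\C_{[0]}$ is the category of $H_{[0]}$-comodules. These categories $\C$ are exactly the integral ones \cite{EO}. Integrality is preserved by $\sim$. Indeed, if $Z(\C')$ is integral, then every simple object of $\C'$ is a constituent of an object of integer dimension. As no Galois conjugate of $|X|$ exceeds $|X|$ in absolute value, all these constituents have integer dimension. So the present definitions agree with those of the introduction.

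Fusion categories are cuspidal. Their centers are semisimple, and $Z(\C')\to\C'$ is surjective, so any category Morita equivalent to a fusion category has projective unit.

\subsection{Algebras and central functors}
The multiplication of an algebra is denoted by $\mu$. The product $MN$ of two subobjects is the image of $M\otimes N$ under $\mu$. In a commutative algebra $MN=NM$, so a nilpotent subobject generates a nilpotent ideal.

\begin{pro}[\cite{CSZ}]\label{proCSZ}
An algebra in a tensor category with no non-zero nilpotent ideal is a finite product of simple algebras. Simple algebras are exact.
\end{pro}

A \emph{central functor} $F\colon\Z\to\C$ is a tensor functor together with a lift to a braided functor $\Z\to Z(\C)$. We denote the half-braidings by $\sigma_{Y,X}\colon FY\otimes X\to X\otimes FY$, so that $\sigma_{Y,FY'}=F(c_{Y,Y'})$. For algebras $E\in\Z$ and $B\in\C$, let $E\ltimes B$ be the algebra $FE\otimes B$ in which $B$ is moved past $FE$ by $\sigma_{E,B}^{-1}$. It is functorial in $E$ and $B$. We use this notation also when $F=\id_\Z$. A \emph{point} of $E$ in $\C$ is an algebra morphism $\epsilon\colon FE\to\one$.

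\begin{pro}[\cite{EO,Sch}]\label{proBimod}
Let $B$ be a simple algebra in a tensor category $\D$, and let $F\colon Z(\D)\to\D$ be the forgetful functor. The category $\W={}_B\D_B$ of bimodules is a tensor category. There is a braided equivalence $Z(\D)\cong Z(\W)$ under which the forgetful functor to $\W$ is $Y\mapsto FY\otimes B$.
\end{pro}

An algebra in $\W$ is an algebra in $\D$ with a morphism from $B$, and its ideals and their products are the same in both categories. The image in $\W$ of an algebra $E\in Z(\D)$ is $E\ltimes B$. Hence a point of $E$ in $\W$ is an algebra morphism $E\ltimes B\to B$ that is the identity on $B$.

\begin{pro}[{\cite[\S4]{Sh}}]\label{proRel}
Let $\D\subseteq\C$ be a tensor subcategory. The objects of $\C$ equipped with a half-braiding with the objects of $\D$ form a tensor category $Z_\D(\C)$ of dimension $|\C|\,|\D|$. The central functor $Z(\C)\to Z_\D(\C)$ is surjective.
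\end{pro}

\subsection{Simple commutative algebras}
For brevity, a simple commutative algebra in a braided tensor category $\Z$ is called a \emph{field}. Let $\Z_A$ be the category of right modules over a field $A$. A module $M$ with action $r$ is \emph{local} if $r\,c_{A,M}=r\,c_{M,A}^{-1}$. The following facts are in \cite{SY1}; for (3) see \cite[Proposition 6.1]{BN} and \cite[Lemma 3.5]{DMNO}.

\begin{pro}\label{proField}
Let $\Z$ be a braided tensor category and $A$ a field in $\Z$.
\begin{enumerate}
\item $\Z_A$ is a tensor category of dimension $|\Z|/|A|$; in particular $\Hom(\one,A)=\K$. The functor $F_A=-\otimes A$ is central and surjective. The local modules form a braided tensor subcategory $\Z_A^\loc$.
\item If $\Z$ is non-degenerate, then so is $\Z_A^\loc$, its dimension is $|\Z|/|A|^2$, and
\[
Z(\Z_A)\cong\Z\boxtimes(\Z_A^\loc)^\rev .
\]
The two factors are the centralizers of each other. The forgetful functor is $F_A$ on the first and the inclusion on the second.
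\item Let $F\colon\Z\to\C$ be a central functor with right adjoint $I$. Then $I(\one)$ is a field, and $I$ induces a tensor equivalence from the image of $F$ to $\Z_{I(\one)}$, which identifies the central functors $F$ and $F_{I(\one)}$. Points of an algebra $E$ in $\C$ correspond to algebra morphisms $E\to I(\one)$.
\end{enumerate}
\end{pro}

We note three consequences.
\begin{itemize}
\item A field $Q$ in $\Z_A^\loc$ is the same as a field in $\Z$ containing $A$, and $(\Z_A^\loc)_Q^\loc=\Z_Q^\loc$.
\item Call a field $Q$ in a non-degenerate $\Z$ \emph{Lagrangian} if $|Q|^2=|\Z|$, that is, if $\Z_Q^\loc$ is trivial. Then $Z(\Z_Q)\cong\Z$. For the forgetful functor $Z(\C)\to\C$, the field $I(\one)$ is Lagrangian.
\item If $\Z'\subseteq\Z$ is a tensor subcategory with $A\cap\Z'=\one$, then $F_A$ identifies $\Z'$ with a tensor subcategory of $\Z_A$. This is (3) for $F_A|_{\Z'}$, whose right adjoint is $M\mapsto M\cap\Z'$.
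\end{itemize}

\section{The core of a tensor category}\label{secCore}
In this section we first translate the passage to the Hopf coradical into a statement about the center. Then we compare two such passages and prove Theorem \ref{thmA}.

\subsection{Purely inseparable fields}
For a commutative algebra $A$, the multiplication $\mu\colon A\ltimes A\to A$ is an algebra morphism. When $A$ is a field, it is a point of $A$ in $\Z_A$.

\begin{defi}
A field $A$ is \emph{purely inseparable} if the kernel of $\mu\colon A\ltimes A\to A$ is nilpotent. A braided tensor category is \emph{perfect} if $\one$ is its only purely inseparable field.
\end{defi}

The braiding identifies the algebras $A\ltimes A$ formed in $\Z$ and in $\Z^\rev$, compatibly with $\mu$. So $\Z$ and $\Z^\rev$ have the same purely inseparable fields.

\begin{lem}\label{lemBasic}
Let $A\neq0$ be a commutative algebra with no non-zero nilpotent ideal, such that $\ker\mu$ is nilpotent. Then $A$ and all its subalgebras are purely inseparable fields, and $A$ has no non-trivial automorphism.
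\end{lem}
\begin{proof}
If $A=A'\times A''$ with non-zero factors, then $A'\otimes A''$ is a non-zero idempotent ideal inside $\ker\mu$. So $A$ is simple by Proposition \ref{proCSZ}. Both hypotheses pass to subalgebras. For an automorphism $\theta$, the surjective algebra morphism $\mu(\theta\otimes\id)$ kills the nilpotent ideal $\ker\mu$. It agrees with $\mu$ on $\one\otimes A$, so it equals $\mu$, and $\theta=\id$.
\end{proof}

Let $F\colon Z(\C)\to\C$ be the forgetful functor, with right adjoint $I$. Let $A$ be a field in $Z(\C)$ with a point $\epsilon$ in $\C$, and put $\fa=\ker\epsilon$. Every $X\in\C$ is a left $FA$-module through
\[
\rho_X=(\id_X\otimes\epsilon)\,\sigma_{A,X}\colon FA\otimes X\to X .
\]
This action is natural in $X$, and
\begin{equation}\label{eqRho}
\rho_{X\otimes X'}=(\id_X\otimes\rho_{X'})(\sigma_{A,X}\otimes\id_{X'}).
\end{equation}
Let $\C^A$ consist of the objects $X$ with $\rho_X=\epsilon\otimes\id_X$, or equivalently $\fa X=0$. The condition says that $\epsilon$ commutes with the half-braidings at $X$, so $\C^A$ is a tensor subcategory.

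Parts (4) and (5) of the next lemma are the non-semisimple form of a correspondence in \cite[\S4]{DMNO}; compare \cite{SY1,SY2}. Part (3) is related to the description of $H_{[0]}^\perp$ as the largest nilpotent Hopf ideal of $H^*$, for which see \cite{XH}.

\begin{lem}\label{lemPoint}
In this situation the following hold.
\begin{enumerate}
\item No non-zero subobject of $FA$ acts by zero on a projective generator of $\C$.
\item An object $Y\in Z(\C)$ centralizes $A$ if and only if $FY\in\C^A$.
\item $A$ is purely inseparable if and only if $\fa$ is nilpotent, if and only if $\C_{[0]}\subseteq\C^A$.
\item Let $Q=I(\one)$ and $\B=Z(\C)_A^\loc$, and embed $A$ in $Q$ by means of $\epsilon$. Then $\C^A\cong\B_Q$. Hence $Z(\C^A)\cong\B$ and $|\C^A|=|\C|/|A|$.
\item Every tensor subcategory of $\C$ is $\C^A$ for some field $A$ with a point in $\C$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By naturality, such a subobject acts by zero on all objects. So it lies in the intersection $\fn$ of the kernels of the morphisms $FA\to X'\otimes X'^*$ given by the $\rho_{X'}$. By \eqref{eqRho} and exactness of the tensor product, $\sigma_{A,X}$ maps $\fn\otimes X$ into $X\otimes\fn$, and it does so isomorphically because the dimensions agree. Thus $\fn$ is an ideal of $A$ in $Z(\C)$. It is proper, hence zero.

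(2) Naturality of $\sigma_{Y,-}$ with respect to $\epsilon$ gives, for every $Y\in Z(\C)$,
\begin{equation}\label{eqNat}
(\id\otimes\epsilon)\,F(c_{Y,A}^{-1})=\epsilon\otimes\id_{FY}.
\end{equation}
So $FY\in\C^A$ if and only if $(\id\otimes\epsilon)F(f)=0$, where $f=c_{A,Y}-c_{Y,A}^{-1}$. Equivalently $\epsilon F(f')=0$, where $f'\colon Y^*\otimes A\otimes Y\to A$ corresponds to $f$ by duality. In that case $\epsilon$ kills the ideal of $A$ generated by the image of $f'$. As $A$ is simple, this happens only if $f=0$.

(3) Identify $\C$ with $Z(\C)_Q$. The tensor functor $-\otimes_AQ\colon Z(\C)_A\to Z(\C)_Q$ carries the algebra $F_AA$ with the point $\mu$ to $FA$ with the point $\epsilon$. It is exact and faithful, which gives the first equivalence. If $\fa$ is nilpotent and $X$ is simple, then $\fa X\neq X$, so $\fa X=0$. Conversely, if $\fa$ kills the simple objects, then some power of $\fa$ kills a projective generator, and this power is zero by (1).

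(4) Let $e_X\colon FIX\to X$ be the counit. It is an epimorphism, since $I$ is faithful. The action $r\colon IX\otimes A\to IX$ is adjoint to $e_X\otimes\epsilon$. Hence $r\,c_{A,IX}$ is adjoint to $\rho_X(\id\otimes e_X)$, while $r\,c_{IX,A}^{-1}$ is adjoint to $\epsilon\otimes e_X$ by \eqref{eqNat}. Therefore $X\in\C^A$ if and only if the $Q$-module $IX$ is local over $A$. This says that $\C^A\cong\B_Q$. As $\B_Q^\loc=Z(\C)_Q^\loc$ is trivial, $Z(\C^A)\cong\B$. Finally $|\C^A|^2=|\B|=|\C|^2/|A|^2$.

(5) Given $\D\subseteq\C$, apply Proposition \ref{proField}(3) to the functor of Proposition \ref{proRel}. We get a field $A$ with $|A|=|\C|/|\D|$ and a point of $A$ in $Z_\D(\C)$. This is a point in $\C$ that commutes with the half-braidings at all objects of $\D$. So $\D\subseteq\C^A$, and the dimensions agree by (4).
\end{proof}

A field need not have a point in a given category, but it acquires one after a Morita equivalence.

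\begin{lem}\label{lemAcquire}
Let $A$ be a field in $Z(\D)$ and $p\colon FA\to B$ a simple quotient algebra in $\D$. Then $\mu(p\otimes\id)\colon A\ltimes B\to B$ is a point of $A$ in ${}_B\D_B$.
\end{lem}
\begin{proof}
Its composite with the surjective algebra morphism $\id\otimes p\colon A\ltimes FA\to A\ltimes B$ is $p\mu$, which is an algebra morphism because $A$ is commutative.
\end{proof}

We write $\D\preceq\C$ if $\D$ is equivalent to a tensor subcategory of some $\C'\sim\C$ containing $\C'_{[0]}$.

\begin{pro}\label{proOrder}
\begin{enumerate}
\item $\D\preceq\C$ if and only if $Z(\D)\cong Z(\C)_A^\loc$ for some purely inseparable field $A$. Every such $A$ occurs for some $\D$.
\item The relation $\preceq$ depends only on the Morita classes, and it is transitive.
\item $\C$ is cuspidal if and only if $Z(\C)$ is perfect.
\end{enumerate}
\end{pro}
\begin{proof}
(1) The direct implication follows from Lemma \ref{lemPoint}(3)--(5). Conversely, let $Z(\D)\cong\B:=Z(\C)_A^\loc$, and let $Q\in\B$ be the Lagrangian field with $\B_Q\cong\D$. It is also a Lagrangian field in $Z(\C)$, so $\C'=Z(\C)_Q$ satisfies $\C'\sim\C$. The inclusion $A\subseteq Q$ gives a point of $A$ in $\C'$. By Lemma \ref{lemPoint}(3),(4) we have $\C'_{[0]}\subseteq\C'^A\cong\D$. The last assertion follows from Lemmas \ref{lemAcquire} and \ref{lemPoint}(4).

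(2) The first claim follows from (1). Let $\mathcal E\preceq\D\preceq\C$, and choose $\D'\sim\D$ with $\D'_{[0]}\subseteq\mathcal E\subseteq\D'$. Since $\D'\preceq\C$, there is $\C'\sim\C$ with $\C'_{[0]}\subseteq\D'\subseteq\C'$. Then $\mathcal E$ contains all simple objects of $\C'$.

(3) By definition, $\C$ is cuspidal if and only if $|\D|=|\C|$ for all $\D\preceq\C$. In (1) we have $|\D|=|\C|/|A|$.
\end{proof}

\subsection{Comparison of two reductions}
The following proposition is the main step towards uniqueness.

\begin{pro}\label{proKey}
Let $\Z$ be non-degenerate and let $A_1$ be a field in $\Z$ such that $\B=\Z_{A_1}^\loc$ is perfect. Then every purely inseparable field $A$ in $\Z$ embeds in a field $A'$ with $\Z_{A'}^\loc\cong\B$.
\end{pro}
\begin{proof}
Put $\D=\Z_{A_1}$, so that $Z(\D)=\Z\boxtimes\B^\rev$, and let $F\colon Z(\D)\to\D$ be the forgetful functor. Choose a simple quotient $p\colon FA\to B$, put $\W={}_B\D_B$, and identify $Z(\W)$ with $Z(\D)$. By Lemma \ref{lemAcquire}, $A$ has the point
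\[
\epsilon_A=\mu(p\otimes\id)\colon A\ltimes B\to B
\]
in $\W$. Its kernel is nilpotent by Lemma \ref{lemPoint}(3).

We claim that the central functor $\Z\to\W$ is surjective. By Lemma \ref{lemPoint}(5) its image is $\W^E$, for a field $E\in Z(\W)$ with a point $\epsilon_E\colon E\ltimes B\to B$. By Lemma \ref{lemPoint}(2), $E$ centralizes $\Z$, so $E\in\B^\rev$. As $\B$ is perfect, it suffices to show that $\ker\epsilon_E$ is nilpotent.

Let $j\colon FE\to B$ be the restriction of $\epsilon_E$, so that $\epsilon_E=\mu(j\otimes\id)$. The algebra $FE$ is simple in $\D$, because $F$ identifies $\B^\rev$ with a tensor subcategory of $\D$. Hence $j$ is injective. Therefore $A\ltimes FE$ is a subalgebra of $A\ltimes B$, and the restriction
\[
\phi=\mu(p\otimes j)\colon A\ltimes FE\to B
\]
of $\epsilon_A$ has nilpotent kernel.

Multiplying the subalgebras $FE$ and $FA$ of $A\ltimes FE$, in this order, gives the isomorphism
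\[
u=\sigma_{A,FE}^{-1}\colon FE\otimes FA\to A\ltimes FE .
\]
In the algebra structure transported by $u$, the factor $FA$ is moved past $FE$ by $\sigma_{A,FE}$. This equals $\sigma_{E,FA}^{-1}$, since $E$ centralizes $A$. So $u$ is an algebra isomorphism $E\ltimes FA\to A\ltimes FE$. As $\phi$ is multiplicative,
\[
\phi\,u=\mu(j\otimes p)=\epsilon_E\,(\id\otimes p).
\]
The left side has nilpotent kernel. The surjection $\id\otimes p\colon E\ltimes FA\to E\ltimes B$ maps this kernel onto $\ker\epsilon_E$, which is therefore nilpotent. Thus $E=\one$, and the claim follows.

By Proposition \ref{proField}(3), the central functor $\Z\to\W$ is $F_{A'}\colon\Z\to\Z_{A'}$ for some field $A'$, and $\epsilon_A$ gives an embedding $A\to A'$. The centralizer of $\Z$ in $Z(\W)$ is both $\B^\rev$ and $(\Z_{A'}^\loc)^\rev$.
\end{proof}

\begin{thm}\label{thmCore}
For every tensor category $\C$, the cuspidal categories $\D\preceq\C$ form exactly one Morita class, denoted by $\core(\C)$. Each of them is equivalent to $\C'_{[0]}$ for some $\C'\sim\C$. If $\mathcal E\preceq\C$, then $\core(\mathcal E)=\core(\C)$.
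\end{thm}
\begin{proof}
A field $A\ne\one$ has $|A|\geq2$. So if $\C$ is not cuspidal, Proposition \ref{proOrder} gives $\D\preceq\C$ with $|\D|\leq|\C|/2$. By iteration and transitivity we reach a cuspidal $\D\preceq\C$.

Let $\D_1,\D_2\preceq\C$ be cuspidal. Write $Z(\D_i)\cong Z(\C)_{A_i}^\loc$ with $A_i$ purely inseparable, and assume $|A_1|\leq|A_2|$. As $Z(\D_1)$ is perfect, Proposition \ref{proKey} embeds $A_2$ in a field $A'$ with $Z(\C)_{A'}^\loc\cong Z(\D_1)$. Comparing dimensions gives $|A'|=|A_1|\leq|A_2|$. Hence $A'=A_2$ and $\D_1\sim\D_2$. By Proposition \ref{proOrder}(2), the whole Morita class of $\D_1$ is $\preceq\C$.

If $\C'_{[0]}\subseteq\D\subseteq\C'$ and $\D$ is cuspidal, then $\D=\D_{[0]}=\C'_{[0]}$. The last assertion follows from transitivity and uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA} and Corollary \ref{corA}]
The theorem is Theorem \ref{thmCore} for the category $\C$ of $H$-comodules, since $\C_{[0]}\preceq\C$. The dual Chevalley property means that $\C_{[0]}$ is a fusion category. It is then cuspidal and represents the core, which gives (1) and (2). In (3), $H_{[0]}$ is Morita equivalent to its dual, which is pointed with coradical $\K G$. So the category of $\K G$-comodules lies in $\core(\C)$, and it is equivalent to $\C'_{[0]}$ for some $\C'\sim\C$.
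\end{proof}

\section{Degenerations and automorphisms}\label{secDeg}
In this section we take the limit of a family of braided equivalences. The limit may fail to be an equivalence, and we show that the failure is measured by purely inseparable fields.

\subsection{Maximal orders}
Let $K=\K((t^{\mathbb R}))$ be the field of Hahn series, with valuation ring $O$, maximal ideal $\fm$ and residue field $\K$. It is algebraically closed, so the previous sections apply over $K$. It is also spherically complete with value group $\mathbb R$. Hence the closed unit ball of any norm on a finite-dimensional $K$-space is a free $O$-module of full rank \cite[\S2.4]{BGR}.

By a \emph{model} $\Z$ we mean a braided monoidal category of modules over an $O$-algebra $\Lambda$, of one of two types.
\begin{itemize}
\item \emph{Hopf type.} $\Lambda$ is a quasitriangular Hopf algebra over $O$, free of finite rank, with factorizable fibres.
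\item \emph{Constant type.} $\Lambda=\Lambda_0\otimes_\K O$, where $\Lambda_0$ is the basic algebra of a non-degenerate braided tensor category over $\K$. The tensor product of that category has the form $T\otimes_{\Lambda_0\otimes\Lambda_0}(X\otimes_\K Y)$, for a bimodule $T$ that is projective on the right, and we extend all its structure to $O$.
\end{itemize}
Each type is closed under $\boxtimes$ and reversal of the braiding. The fibres $\Z_K$ and $\Z_\K$, consisting of finite-dimensional modules, are non-degenerate and have the same dimension. A \emph{lattice} is a $\Lambda$-module that is free of finite rank over $O$. Tensor products of lattices are lattices, and the two fibres of a lattice have the same Frobenius--Perron dimension.

An \emph{order} in an algebra $Q\in\Z_K$ is a lattice in $Q$ that spans $Q$, contains the unit, and is closed under multiplication.

\begin{lem}\label{lemOrder}
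A field $Q$ in $\Z_K$ has a largest order $Q^\circ$. The commutative algebra $\overline Q=Q^\circ/\fm Q^\circ$ in $\Z_\K$ has no non-zero nilpotent ideal.
\end{lem}
\begin{proof}
If $M$ is a lattice spanning $Q$, then $\one+aM$ is an order for small $a\neq0$. By commutativity, the product of two orders is an order containing both. So the union $U$ of all orders is a $\Lambda$-submodule and a subalgebra, and $\bigcap_{a\neq0}aU$ is an ideal of $Q$. This ideal is proper: an order $M$ containing $a\one$ satisfies $aM\subseteq M$, which forces $|a|\leq1$. Hence the ideal is zero, and
\[
\|x\|=\inf\{|a|: x\in aU\}
\]
is a norm on $Q$. Its unit ball $\bigcap_{|a|>1}aU$ is a lattice, contains $U$, and is closed under multiplication. It is therefore the largest order $Q^\circ$.

Let $M\subseteq Q^\circ$ be a finitely generated $\Lambda$-submodule whose image in $\overline Q$ has square zero. Then $MM\subseteq a^2Q^\circ$ for some non-zero $a\in\fm$. So $Q^\circ+a^{-1}MQ^\circ$ is an order. Thus $M\subseteq aQ^\circ$, and the image of $M$ is zero.
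\end{proof}

\subsection{Limits of braided equivalences}
Let $\Z^1,\Z^2$ be models of the same type, put $\Y=\Z^1\boxtimes(\Z^2)^\rev$, and let $g\colon\Z^1_K\to\Z^2_K$ be a braided equivalence. By non-degeneracy, $\Y_K$ is the center of $\Z^1_K$, with forgetful functor $X\boxtimes Y\mapsto X\otimes g^{-1}(Y)$. Let $Q_g\in\Y_K$ be the corresponding Lagrangian field.

\begin{pro}\label{proLimit}
The algebra $\overline Q_g$ is a Lagrangian field in $\Y_\K$. Its intersections $A_1,A_2$ with the two factors of $\Y_\K$ are purely inseparable fields.
\end{pro}
\begin{proof}
Write $Q=Q_g$. Let $P\in\Y$ be the regular module of the second factor. It has a dual in both types of model. For a commutative algebra $A$ over $O$, $K$ or $\K$, define
\[
\alpha_A\colon A\ltimes A\to(P\otimes P^*)\ltimes A
\]
as the composite
\[
(\id_{P\otimes P^*}\otimes\mu)\,(\id_P\otimes c_{P^*,A}^{-1}\otimes\id_A)\,(c_{A,P}\otimes\id_{P^*\otimes A})\,(\id_A\otimes\coev_P\otimes\id_A).
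\]
It is natural in $A$ and commutes with base change. If $A$ centralizes $P$, then $\alpha_A=\coev_P\otimes\mu$.

In the category $(\Y_K)_Q\cong\Z^1_K$, the morphism $\alpha_Q$ is the algebra morphism given by the action $\rho$ of $F_QQ$ on $F_QP$, for the point $\mu$. As $F_QP$ is a projective generator, $\alpha_Q$ is injective by Lemma \ref{lemPoint}(1). So it restricts to an injective algebra morphism of lattices
\[
\alpha\colon S=Q^\circ\ltimes Q^\circ\longrightarrow S'=(P\otimes P^*)\ltimes Q^\circ .
\]
By injectivity there is $d\in K^\times$ with $\alpha^{-1}(dS')\subseteq\fm S$.

Choose a finitely generated submodule $M\subseteq S$ mapping onto $\ker\alpha_{\overline Q}$. Then $\alpha(M)\subseteq aS'$ for some $a\in\fm$. For large $n$ we get $\alpha(M^n)\subseteq a^nS'\subseteq dS'$, and so $M^n\subseteq\fm S$. Hence $\ker\alpha_{\overline Q}$ is nilpotent.

The subalgebra $A_1$ centralizes $P$. So the kernel of $\mu\colon A_1\ltimes A_1\to A_1$ lies in $\ker\alpha_{\overline Q}$, and is nilpotent. By Lemma \ref{lemOrder}, $A_1$ has no non-zero nilpotent ideal. It is thus a purely inseparable field by Lemma \ref{lemBasic}. The same argument with the regular module of the first factor applies to $A_2$.

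By Lemma \ref{lemOrder} and Proposition \ref{proCSZ}, $\overline Q$ is a product of fields. It is a field because $\Hom(\one,\overline Q)=\Hom(\one,A_1)=\K$. Finally $|\overline Q|^2=|Q|^2=|\Y_K|=|\Y_\K|$.
\end{proof}

The next lemma is standard for fusion categories; see \cite{DNO}.

\begin{lem}\label{lemGoursat}
Let $\B_1,\B_2$ be non-degenerate, and let $Q$ be a Lagrangian field in $\Y=\B_1\boxtimes\B_2^\rev$ whose intersection with each factor is $\one$. Then $F_Q$ restricts to a tensor equivalence from each factor onto $\Y_Q$, and $\B_1\cong\B_2$ as braided categories.
\end{lem}
\begin{proof}
Each factor is identified with a tensor subcategory of $\Y_Q$, so $|\B_i|\leq|\Y_Q|=(|\B_1||\B_2|)^{1/2}$. This forces equality for both $i$. Thus $\Y\cong Z(\Y_Q)\cong\B_1\boxtimes\B_1^\rev$, compatibly with the first factors. Now take their centralizers.
\end{proof}

\begin{thm}\label{thmFinite}
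If a non-degenerate braided tensor category $\Z$ is perfect, then the group $\Aut^{\mathrm{br}}(\Z)$ of isomorphism classes of braided autoequivalences is finite.
\end{thm}
\begin{proof}
Let $\Lambda_0$ and $T$ be as in the constant model of $\Z$. As $\Lambda_0$ is basic, every autoequivalence is isomorphic to the twist by an automorphism $\varphi$ of $\Lambda_0$. A tensor structure on this twist is given by a $\varphi$-semilinear automorphism $J$ of the bimodule $T$. Compatibility with the associativity and the braiding is a closed condition. So the pairs $(\varphi,J)$ form a linear algebraic group $\mathbf G$, with a surjection $\mathbf G(\K)\to\Aut^{\mathrm{br}}(\Z)$; compare \cite{DEN}. The elements of $\mathbf G(K)$ act on $\Z_K$.

The identity component of $\mathbf G$ is generated by the images of homomorphisms $\lambda$ from $\mathbb G_m$ and $\mathbb G_a$. It therefore suffices to show that $\gamma=\lambda(b)$ is isomorphic to the identity tensor functor, for every such $\lambda$ and every $\K$-point $b$.

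Put $s=t^{-1}$ and $g=\lambda(s)$. There is a $\K$-automorphism $\tau$ of $K$ that preserves the valuation and satisfies $\lambda(\tau s)=\gamma g$. For $\mathbb G_m$ take $\tau(t^r)=\chi(r)t^r$, where $\chi\colon\mathbb R\to\K^\times$ is a character with $\chi(-1)=b$. For $\mathbb G_a$ take $\tau(t^r)=t^r(1+bt)^{-r}$.

Take both $\Z^1$ and $\Z^2$ to be the constant model. Base change along $\tau$ carries $Q_g$ to $Q_{\gamma g}$, preserves largest orders, and is the identity on special fibres. So $\overline Q_g\cong\overline Q_{\gamma g}$. On the other hand $Q_{\gamma g}\cong(\id\boxtimes\gamma)(Q_g)$, and $\gamma$ is defined over $\K$. We obtain an algebra isomorphism
\[
(\id\boxtimes\gamma)(\overline Q_g)\cong\overline Q_g .
\]
Hence $\id\boxtimes\gamma$ induces a tensor autoequivalence $\Psi$ of the category of $\overline Q_g$-modules. It satisfies $\Psi F_1\cong F_1$ and $\Psi F_2\cong F_2\gamma$, where $F_1,F_2$ are the free module functors on the two factors. Since $\Z$ is perfect, $A_1=A_2=\one$ in Proposition \ref{proLimit}, so $F_1$ and $F_2$ are equivalences by Lemma \ref{lemGoursat}. It follows that $\Psi\cong\id$ and $\gamma\cong\id$.
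\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
(1) Let $\mathcal H$ be a Hopf algebra over $\K[[t]]\subset O$ that exhibits $H'$ as a degeneration of $H$. The Drinfeld doubles of $H\otimes O$ and of $\mathcal H\otimes_{\K[[t]]}O$ give two models of Hopf type with equivalent generic fibres. Their special fibres are $Z(\C)$ and $Z(\C')$, where $\C$ and $\C'$ are the categories of comodules over $H$ and $H'$.

Take $\overline Q$, $A_1$, $A_2$ from Proposition \ref{proLimit}, and put $\B_1=Z(\C)_{A_1}^\loc$ and $\B_2=Z(\C')_{A_2}^\loc$. The field $\overline Q$ contains $A_1\boxtimes A_2$, so it is a Lagrangian field in $\B_1\boxtimes\B_2^\rev$. For $M\in\B_1$ we have
\[
\Hom_{A_1\boxtimes A_2}(M\boxtimes A_2,\overline Q)=\Hom_{A_1}(M\boxtimes\one,\overline Q)=\Hom_{A_1}(M,A_1).
\]
So $\overline Q$ meets $\B_1$ in the unit object, and likewise for $\B_2^\rev$. By Lemma \ref{lemGoursat}, $\B_1\cong\B_2$. Proposition \ref{proOrder}(1) now gives $\D$ with $\D\preceq\C$ and $\D\preceq\C'$, and the cores agree by Theorem \ref{thmCore}. If $\C$ is cuspidal, then $\C\preceq\C'$ and $|\C|=|\C'|$, so $\C\sim\C'$.

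(2) The first claim follows from Proposition \ref{proOrder}(3) and Theorem \ref{thmFinite}. An automorphism of $H$ extends to the double $D(H)$, which gives a homomorphism $\Aut(H)\to\Aut^{\mathrm{br}}({}^H_H\mathcal{YD})$. An element of its kernel acts on $D(H)$ as conjugation by a group-like element. So the kernel is finite.
\end{proof}

\section{Cuspidal quotients of $\mathcal O_q(SL_2)$}\label{secEx}
We first give a criterion for a braided category to be cuspidal that avoids computing its center.

\begin{pro}\label{proBraided}
A perfect braided tensor category $\C$ with $\C=\C_{[0]}$ is cuspidal.
\end{pro}
\begin{proof}
The braiding and its reverse embed $\C$ and $\C^\rev$ as tensor subcategories of $\Z=Z(\C)$, and $\C^\rev$ is the centralizer of $\C$. Let $A$ be a purely inseparable field in $\Z$. Its subalgebra $A\cap\C$ is a purely inseparable field by Lemma \ref{lemBasic}, so it is $\one$. Hence $F_A$ identifies $\C$ with a tensor subcategory of $\Z_A$, and $F_AY$ is simple for every simple $Y\in\C$.

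Apply Lemma \ref{lemPoint}(2),(3) to the field $A\in\Z\subseteq Z(\Z_A)$ and its point $\mu$. It shows that every simple $Y\in\C$ centralizes $A$. The objects centralizing $A$ form a tensor subcategory, so all of $\C$ does. Thus $A\in\C^\rev$, and $A=\one$. Now use Proposition \ref{proOrder}(3).
\end{proof}

Let $q$ have odd prime order $\ell$, and choose $q^{1/2}$ of order $\ell$. The quantum Frobenius map makes $\mathcal O(SL_2)$ a central Hopf subalgebra of $\mathcal O_q(SL_2)$. If $I_\Gamma\subset\mathcal O(SL_2)$ is the ideal of a finite subgroup $\Gamma$, then
\[
H_\Gamma=\mathcal O_q(SL_2)/I_\Gamma\,\mathcal O_q(SL_2).
\]
Let $\C_\Gamma$ be its category of comodules. For the trivial group we get the category $\C_1$ of modules over the small quantum group $u_q(\mathfrak{sl}_2)$. It is a non-degenerate ribbon category of dimension $\ell^3$. The group $SL_2$ acts on $\C_1$ by braided autoequivalences, and $\C_\Gamma$ is the equivariantization $\C_1^\Gamma$; see \cite{ArG,DEN}. In particular $\C_\Gamma$ is braided, and it is not semisimple, since it maps onto $\C_1$.

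We use the following standard facts on representations \cite{APW}.
\begin{enumerate}
\item[(a)] The simple objects of $\C_1$ are $V_0=\one,V_1,\dots,V_{\ell-1}$, with $\dim V_a=a+1$. They are restrictions of $\mathcal O_q(SL_2)$-comodules. The twist acts on $V_a$ by $q^{a(a+2)/2}$.
\item[(b)] Put $X=V_{\ell-2}$. Then $\Ext^1(\one,\one)=0$, and $\Ext^1(X,\one)$ is the natural two-dimensional representation of $SL_2$.
\item[(c)] $\Hom(X\otimes X,X)=0$. Indeed, $X\otimes X$ is a sum of tilting modules with even highest weights at most $2\ell-4$. In $\C_1$ each of them is $V_a$ or its projective cover for an even $a$, whereas $\ell-2$ is odd.
\end{enumerate}

\begin{lem}\label{lemSmall}
A purely inseparable field $A\neq\one$ in $\C_1$ is a non-split extension $0\to\one\to A\to X\to0$.
\end{lem}
\begin{proof}
By Proposition \ref{proField}(2), $\ell^3/(\dim A)^2$ is an algebraic integer, so $\dim A=\ell$. The twist is an algebra automorphism of any commutative algebra, so it is trivial on $A$ by Lemma \ref{lemBasic}. By (a), every composition factor of $A$ is $\one$ or $X$. They are not all trivial, because $\Ext^1(\one,\one)=0$ and $\Hom(\one,A)=\K$. As $\dim X=\ell-1$, we get $A/\one\cong X$.

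Suppose that $A=\one\oplus X$. By (c), the multiplication restricts to a bilinear form $m\colon X\otimes X\to\K$. It is non-zero, since $X$ is not an ideal. Associativity gives $m(x,y)z=m(y,z)x$ for all $x,y,z\in X$. This is impossible, because $\dim X\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Assume that $\Gamma$ is non-abelian, so that it acts irreducibly on $\K^2$. The category $\C_\Gamma$ is generated by the simple object $V_1$. By Proposition \ref{proBraided}, it suffices to prove that $\C_\Gamma$ is perfect.

Let $A\neq\one$ be a purely inseparable field in $\C_\Gamma$, and let $A'$ be the underlying algebra in $\C_1$. The largest nilpotent ideal of $A'$ is $\Gamma$-stable, so it is an ideal of $A$, and hence zero. The kernel of the multiplication of $A'$ is nilpotent. So $A'$ is a purely inseparable field by Lemma \ref{lemBasic}.

By Lemma \ref{lemSmall}, $A'$ defines a non-zero class in $\Ext^1(X,\one)$. The extension is $\Gamma$-equivariant, and any two equivariant structures on the simple object $X$ differ by a character of $\Gamma$. Hence the class spans a $\Gamma$-stable line, contradicting (b). Thus $H_\Gamma$ is cuspidal.

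The core of $H_\Gamma$ is then its own Morita class, which is not semisimple. The operations listed in the theorem preserve the core by Theorems \ref{thmA} and \ref{thmB}, and a Hopf algebra with the dual Chevalley property has semisimple core.

Finally, let $\Gamma$ be abelian. Conjugate subgroups have equivalent equivariantizations, so we may assume that $\Gamma$ is diagonal. Multiplying the two off-diagonal generators of $\mathcal O_q(SL_2)$ by $z$ and $z^{-1}$, for $z\in\K^\times$, then gives infinitely many automorphisms of $H_\Gamma$. By Theorem \ref{thmB}(2), $H_\Gamma$ is not cuspidal.
\end{proof}

\end{document}
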